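\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorema}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{AssS}{Assumption (S)}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\chr}{char}
\newcommand{\VAP}{V_{\mathcal{AP}}}
\newcommand{\VE}{V_{\mathcal{E}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pll}{\mathbin{/\mkern-5mu/}}

\begin{document}

\title[Gluing idempotents and restriction of derivations]{On gluing idempotents and the first Hochschild cohomology via restriction of derivations}
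\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be obtained from a quiver algebra $A$ by gluing two idempotents. A theorem of Liu, Rubio y Degrassi and Wen gives a condition under which, in characteristic zero or large enough, the Lie algebra $\HH^1(A)$ is the quotient of $\HH^1(B)$ by an ideal of dimension at most one. We give a short proof from the Leibniz rule, with no Gr\"obner bases and no resolutions. The proof shows that the ideal is central, and that it is a direct summand in characteristic zero or large enough. We also determine exactly when the theorem holds in small characteristic. This corrects a Gr\"obner basis criterion of the same authors, which is valid for homogeneous relations but not in general.
\end{abstract}

\subjclass[2020]{16E40, 16G10}
\keywords{Hochschild cohomology; Derivation; Idempotent gluing; Quiver algebra}
\maketitle

\section{Introduction}

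Let $A$ be a finite dimensional quiver algebra over a field $k$, with vertices $e_1,\dots,e_n$. The arrows, together with $e_1+e_n,e_2,\dots,e_{n-1}$, generate a subalgebra $B$ with the same radical as $A$. One says that $B$ is obtained by gluing $e_1$ and $e_n$. This is the basic example of a radical embedding \cite{EHIS}. When one of the two vertices is a source and the other is a sink, $A$ and $B$ are stably equivalent \cite{MV,KL}.

Liu, Rubio y Degrassi and Wen \cite{LRW} compare the Lie algebras $\HH^1(A)$ and $\HH^1(B)$. They attach to the gluing two spaces $\VE$ and $\VAP$ of derivations of $B$, recalled in Definition \ref{def:V}. Their main result \cite[Theorem 1]{LRW} treats the case $\VAP=\VE$, in characteristic zero or large enough. The aim of this paper is to give a short proof of it, in the following more precise form.

\begin{theorema}[Lemma \ref{lem:char}, Theorem \ref{thm:main}]\label{thmA}
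Suppose that $\VAP=\VE$. Suppose also that $\chr(k)=0$, or that $\chr(k)>\dim A$, or more generally that every derivation of $A$ maps $B$ into itself.
\begin{enumerate}
\item If $e_1$ and $e_n$ lie in different blocks of $A$, then the (restricted) Lie algebras $\HH^1(A)$ and $\HH^1(B)$ are isomorphic.
\item If they lie in the same block, then $\HH^1(B)$ has a one-dimensional (restricted) ideal $\I$ with $\HH^1(B)/\I\simeq\HH^1(A)$ as (restricted) Lie algebras. Moreover, $\I$ is central.
\end{enumerate}
\end{theorema}

The proof in \cite{LRW} uses the parallel paths complex of \cite{STR,RSS,LX}, as does the sequel \cite{LRW2} on gluing arrows. It constructs a Gr\"obner basis for $B$, compares the coboundaries and the cocycles of the two complexes case by case, and assembles the results in an exact diagram.

We use instead a single formula. If $d$ is a derivation of $B$, then
\[
x\longmapsto e_i\,d(x)\,e_j\qquad (x\in e_i\rad(A)e_j)
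\]
defines a derivation of $A$ which kills the vertices. This shows that restriction, from the derivations of $A$ which kill the vertices to $\HH^1(B)$, is surjective, and it also gives the kernel. Thus $\HH^1(A)$ and $\HH^1(B)$ are explicit quotients of the same Lie algebra, and the theorem can be read off. The relations of $A$ and $B$ never appear. The restriction map itself occurs in coordinates in \cite[Proposition 3.10]{LRW}, and the generator of $\I$ is identified in \cite[Remark 3.22]{LRW}.

Theorems 2, 3 and 4 of \cite{LRW} follow quickly as well. In that paper, $\I$ is shown to be central for the gluing of a source and a sink, and to be a direct summand if moreover $A$ is monomial and $\chr(k)=0$. A trace argument gives more.

\begin{theorema}[Proposition \ref{prop:split}]\label{thmB}
In case $(2)$ of Theorem \ref{thmA}, if $\chr(k)=0$ or $\chr(k)>\dim A$, then $\HH^1(B)\simeq\HH^1(A)\oplus\I$ as (restricted) Lie algebras.
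\end{theorema}

Finally, we consider small characteristic. In \cite[Theorem 3.21]{LRW}, the hypothesis on $\chr(k)$ is relaxed to a condition on a Gr\"obner basis \cite[Assumption 1]{LRW}, which we call (G). That version needs a correction. The next result shows that Theorem \ref{thmA} covers every case in which it is true.

\begin{theorema}[Propositions \ref{prop:sharp} and \ref{prop:hom}, Example \ref{ex:counter}]\label{thmC}
Suppose that $\VAP=\VE$ and, as in \cite{LRW}, that neither $e_1$ nor $e_n$ is an isolated vertex. Then the isomorphism asserted in Theorem \ref{thmA} exists if and only if every derivation of $A$ maps $B$ into itself. Condition {\rm(G)} implies this when the relations of $A$ are homogeneous, but not in general.
\end{theorema}

\noindent{\bf Outline.} Section \ref{sec:pre} fixes the notation. Theorem \ref{thmA} is proved in Section \ref{sec:proof}, independently of everything after it. Section \ref{sec:cons} contains Theorem \ref{thmB} and other consequences. Sections \ref{sec:char} and \ref{sec:ex} establish Theorem \ref{thmC}.

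\section{Preliminaries}\label{sec:pre}

\subsection{Bound quivers}
Throughout, $A=kQ/I$, where $Q$ is a finite quiver with vertices $e_1,\dots,e_n$, $n\geq2$, and $I$ is an admissible ideal. Paths are composed from right to left, so that $q=t(q)\,q\,s(q)$. Two paths are \emph{parallel} if they have the same source and the same target. The blocks of $A$ correspond to the connected components of $Q$. We put
\[
J=\rad(A),\qquad E=\bigoplus_i ke_i,\qquad C=\bigoplus_i e_iAe_i .
\]
Then $A=E\oplus J$, and the coefficient of $e_i$ is an algebra homomorphism $\varepsilon_i\colon A\to k$.

\subsection{Hochschild cohomology}
For an algebra $R$ we have $\HH^1(R)=\Der(R)/\ad(R)$, where $\ad(a)(x)=ax-xa$. The bracket is induced by the commutator of derivations. In characteristic $p>0$, the map $d\mapsto d^p$ makes $\HH^1(R)$ a restricted Lie algebra. The next lemma is standard, see for example \cite[Lemma 2.2]{ER}.

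\begin{Lem}\label{lem:norm}
Let $u_1,\dots,u_r\in R$ be orthogonal idempotents with sum $1$. Every class in $\HH^1(R)$ contains a derivation which kills all the $u_i$.
\end{Lem}

\begin{proof}
Given $d\in\Der(R)$, put $a=\sum_j d(u_j)u_j$. From $u_id(u_j)=d(u_iu_j)-d(u_i)u_j$ we get $u_ia=d(u_i)u_i-d(u_i)=au_i-d(u_i)$. So $d-\ad(a)$ kills $u_i$.
\end{proof}

Let $D_A$ be the (restricted) Lie algebra of derivations of $A$ which kill $E$. Its elements preserve each $e_iAe_j$. Since $C$ is the centralizer of $E$, Lemma \ref{lem:norm} gives
\begin{equation}\label{eq:A}
\HH^1(A)\simeq D_A/\ad(C).
\end{equation}

\subsection{Gluing of two idempotents}
Put $f_1=e_1+e_n$ and $f_i=e_i$ for $1<i<n$. The algebra obtained by gluing $e_1$ and $e_n$ is
\[
B=kf_1\oplus\dots\oplus kf_{n-1}\oplus J=\{a\in A\mid \varepsilon_1(a)=\varepsilon_n(a)\}.
\]
Let $D_B$ be the space of derivations of $B$ which kill all the $f_i$. We set $\kappa=1$ if $e_1$ and $e_n$ lie in the same block of $A$, and $\kappa=0$ otherwise.

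For a path $q$ in $Q$, let $q'$ be its image in the quiver obtained by identifying $e_1$ with $e_n$. As an element of $B$, it is $q$ itself, except that $e_1'=e_n'=f_1$. Fix a basis $\B$ of $A$ consisting of paths. Then $\{q'\mid q\in\B\}$ is a basis of $B$.

\begin{Def}[{\cite[Definitions 3.5 and 3.12]{LRW}}]\label{def:V}
A path $q\in\B$ is \emph{almost parallel} to an arrow $\alpha$ if $q'$ is parallel to $\alpha'$ but $q$ is not parallel to $\alpha$.
\begin{itemize}
\item $\VAP$ consists of the $d\in D_B$ such that, for each arrow $\alpha$, the element $d(\alpha)$ is a linear combination of the $q'$ with $q$ almost parallel to $\alpha$.
\item $\VE$ consists of the inner derivations $\ad(b)$ of $B$ with $b\in e_1Ae_n+e_nAe_1$.
\end{itemize}
\end{Def}

These are the spaces $V_{\mathcal{AP}_1^n}$ and $V_{\mathcal E_1^n}$ of \cite{LRW}. There a derivation $d$ is written as $\sum_\alpha\alpha'\pll d(\alpha)$, the space $D_B$ as $\mathrm{Ker}(\delta^1_B)$, and $-\ad(q)$ as $\delta^0_B(f_1\pll q')$.

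Let $d\in D_B$ and let $\alpha$ be an arrow. Since $d$ kills the $f_i$, the element $d(\alpha)$ involves only basis elements $q'$ parallel to $\alpha'$. If $q$ is itself parallel to $\alpha$, then the coefficient of $q'$ in $d(\alpha)$ equals that of $q$ in $t(\alpha)d(\alpha)s(\alpha)$. Hence
\begin{equation}\label{eq:AP}
t(\alpha)\,d(\alpha)\,s(\alpha)=0\ \text{ for all arrows }\alpha\quad\Longrightarrow\quad d\in\VAP .
\end{equation}

\section{First Hochschild cohomology}

\subsection{Restriction of derivations}\label{sec:proof}
The characteristic enters only through the following stability condition.

\begin{AssS}
Every derivation of $A$ maps $B$ into itself.
\end{AssS}

Inner derivations have image in $J$, so it is enough to test $d\in D_A$. The algebra $B$ is generated by the $f_i$ and the arrows, and $t(\alpha)As(\alpha)\subseteq B$ unless $\alpha$ is a loop at $e_1$ or $e_n$. Therefore, for $d\in D_A$,
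\begin{equation}\label{eq:loops}
d(B)\subseteq B\quad\Longleftrightarrow\quad d(\alpha)\in J\ \text{ for every loop $\alpha$ at $e_1$ or $e_n$.}
\end{equation}
The next lemma is a form of the classical fact that derivations preserve the radical in characteristic zero \cite[Theorem 4.2]{H}, and its proof is a well-known argument.

\begin{Lem}\label{lem:char}
Assumption {\rm(S)} holds if $\chr(k)=0$. It also holds if $\chr(k)=p>0$ and $\alpha^{p-1}=0$ for every loop $\alpha$ at $e_1$ or $e_n$, for instance if $p>\dim A$ or if there are no such loops.
\end{Lem}

\begin{proof}
Let $d\in D_A$ and let $\alpha$ be such a loop. Choose $m$ with $\alpha^m=0$ and $m!\neq0$ in $k$. In the Leibniz expansion of $0=d^m(\alpha^m)$, every term other than $m!\,d(\alpha)^m$ has a factor $\alpha$. So $d(\alpha)^m\in J$, and $d(\alpha)\in J$ because $A/J\simeq k^n$.
\end{proof}

For $d\in\Der(B)$, define its \emph{diagonal part} to be the linear map $d^\circ\colon A\to A$ with
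\[
d^\circ(E)=0,\qquad d^\circ(x)=e_i\,d(x)\,e_j\quad\text{for }x\in e_iJe_j .
\]
Note that $(d|_B)^\circ=d$ whenever $d\in D_A$ preserves $B$.

\begin{Lem}\label{lem:diag}
\begin{enumerate}
\item If $d\in\Der(B)$, then $d^\circ\in D_A$.
\item If $b\in B$, then $\ad(b)^\circ=\ad(c)$, where $c=\sum_ie_ibe_i\in C\cap B$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The map $d^\circ$ is an $E$-bimodule map which kills $E$. So the Leibniz rule only has to be checked for $x\in e_iJe_j$ and $y\in e_jJe_l$, where it reads
\[
d^\circ(xy)=e_i\,d(x)\,y+x\,d(y)\,e_l=d^\circ(x)\,y+x\,d^\circ(y).
\]

(2) We have $c\in B$ because $b-c\in J$. Both maps kill $E$, and $e_i(bx-xb)e_j=cx-xc$ for $x\in e_iJe_j$.
\end{proof}

\begin{Lem}\label{lem:block}
The space $\ad(C)/\ad(C\cap B)$ is spanned by the class of $\ad(e_1)$ and has dimension $\kappa$.
\end{Lem}

\begin{proof}
The class spans because $C=(C\cap B)\oplus ke_1$. It vanishes exactly when $e_1-z\in C\cap B$ for some central element $z$ of $A$. If $\kappa=0$, we take for $z$ the identity of the block containing $e_1$. Let $\kappa=1$ and let $z$ be central. For each arrow $\alpha\colon e_j\to e_i$ we have
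\[
0=z\alpha-\alpha z\equiv(\varepsilon_i(z)-\varepsilon_j(z))\,\alpha \pmod{J^2},
\]
so $\varepsilon_i(z)=\varepsilon_j(z)$. By connectedness $\varepsilon_1(z)=\varepsilon_n(z)$. Thus $z\in B$, and $e_1-z\notin B$.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{thm:main}
Suppose that Assumption {\rm(S)} holds and that $\VAP=\VE$. Then there is an exact sequence of (restricted) Lie algebras
\[
0\longrightarrow\I\longrightarrow\HH^1(B)\longrightarrow\HH^1(A)\longrightarrow0,
\]
where $\I$ is central, has dimension $\kappa$, and is spanned by the class of $\ad(e_1)|_B$.
\end{Thm}

\begin{proof}
By (S), restriction to $B$ defines a map $\rho\colon D_A\to\HH^1(B)$. It preserves commutators and $p$-th powers.

Let $d\in D_B$. By Lemma \ref{lem:diag}(1) we have $d^\circ\in D_A$. By \eqref{eq:AP}, the derivation $d-d^\circ|_B$ lies in $\VAP=\VE$, so it is inner. Hence $\rho(d^\circ)$ is the class of $d$, and $\rho$ is surjective by Lemma \ref{lem:norm}.

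If $d\in D_A$ and $d|_B=\ad(b)$ with $b\in B$, then $d=\ad(b)^\circ\in\ad(C\cap B)$ by Lemma \ref{lem:diag}(2). Conversely, $\rho$ kills $\ad(C\cap B)$. Therefore
\begin{equation}\label{eq:B}
\HH^1(B)\simeq D_A/\ad(C\cap B).
\end{equation}
Comparing with \eqref{eq:A}, we obtain the exact sequence with $\I=\ad(C)/\ad(C\cap B)$. Lemma \ref{lem:block} gives its dimension and its generator. It is central since $[d,\ad(e_1)]=\ad(d(e_1))=0$ for all $d\in D_A$.
\end{proof}

\subsection{Consequences}\label{sec:cons}
A central ideal lies in the solvable radical, so we recover \cite[Theorem 2]{LRW}.

\begin{Cor}
Under the hypotheses of Theorem \ref{thm:main},
\[
\HH^1(A)/\rad(\HH^1(A))\simeq\HH^1(B)/\rad(\HH^1(B)).
\]
\end{Cor}

\begin{Prop}\label{prop:split}
Suppose that $\VAP=\VE$, and that $\chr(k)=0$ or $\chr(k)>\dim A$. Then $\HH^1(B)\simeq\HH^1(A)\oplus\I$ as (restricted) Lie algebras.
\end{Prop}

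\begin{proof}
We may assume $\kappa=1$. For an arrow $\alpha\colon e_j\to e_i$ and $d\in D_A$, put
\[
\chi_\alpha(d)=\frac{\tr(d|_{e_iAe_j})}{\dim e_iAe_j}.
\]
This linear form kills commutators. In characteristic $p$ it satisfies $\chi_\alpha(d^p)=\chi_\alpha(d)^p$, because $\tr(X^p)=\tr(X)^p$ and the denominator lies in $\mathbb F_p^\times$. For $c\in C$, the map $\ad(c)$ acts on $e_iAe_j$ as the scalar $\varepsilon_i(c)-\varepsilon_j(c)$ plus a nilpotent operator. Hence $\chi_\alpha(\ad(c))=\varepsilon_i(c)-\varepsilon_j(c)$.

Choose a walk from $e_n$ to $e_1$. Let $\chi$ be the sum of the $\pm\chi_\alpha$ along it, with a minus sign for the arrows traversed backwards. Then $\chi(\ad(c))=\varepsilon_1(c)-\varepsilon_n(c)$. By \eqref{eq:B}, the form $\chi$ descends to $\HH^1(B)$, and $\chi(\ad(e_1))=1$. Its kernel is a (restricted) ideal complementary to $\I$, so it maps isomorphically onto $\HH^1(A)$.
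\end{proof}

Together with Proposition \ref{prop:split}, the next statement contains \cite[Theorem 3]{LRW}, with the same exceptional case as in \cite[Theorem 3.25]{LRW}.

\begin{Cor}\label{cor:ss}
Let $e_1$ be a source and $e_n$ a sink. Then the hypotheses of Theorem \ref{thm:main} hold, unless $\chr(k)=2$ and $e_1\to e_n$ is a connected component of $Q$.
\end{Cor}

\begin{proof}
There are no loops at $e_1$ or $e_n$, so (S) holds. Also $\VE=0$, since $e_1Ae_n=0$ and $e_nAe_1$ is central in $B$. For $\VAP$ we argue as in \cite[Corollary 3.15]{LRW}. No path of positive length starts at $e_n$ or ends at $e_1$. Hence a derivation $d\in\VAP$ sends each arrow $\alpha$ to some $\lambda_\alpha f_1$, with $\lambda_\alpha=0$ unless $\alpha\colon e_1\to e_n$. Suppose $\lambda_\alpha\neq0$, and let $\beta$ be any arrow starting at $e_1$ or ending at $e_n$. Applying $d$ to $\beta\alpha=0$ or to $\alpha\beta=0$ gives $\lambda_\beta\alpha+\lambda_\alpha\beta=0$. This forces $\beta=\alpha$ and $\chr(k)=2$, which is the excluded case.
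\end{proof}

Without the hypothesis $\VAP=\VE$, we obtain the dimension formula \cite[Theorem 4]{LRW}.

\begin{Prop}
Under Assumption {\rm(S)},
\[
\dim\HH^1(B)=\dim\HH^1(A)+\kappa+\dim\VAP-\dim\VE.
\]
\end{Prop}

\begin{proof}
The map $D_B\to D_A$, $d\mapsto d^\circ$, is left inverse to restriction, and its kernel lies in $\VAP$ by \eqref{eq:AP}. Conversely, let $d\in\VAP$ and let $\alpha$ be an arrow. Then $d^\circ(\alpha)$ is a multiple of $e_1$ or of $e_n$, as only the term $f_1$ of $d(\alpha)$ can contribute. It lies in $B$ by (S), so it is zero. Thus $D_B=D_A|_B\oplus\VAP$.

The inner derivations in $D_B$ come from $\bigoplus_if_iBf_i=(C\cap B)\oplus e_1Ae_n\oplus e_nAe_1$, and $\VE\subseteq\VAP$ by Lemma \ref{lem:diag}(2). So $\HH^1(B)\simeq D_A/\ad(C\cap B)\oplus\VAP/\VE$ as vector spaces. Now apply \eqref{eq:A} and Lemma \ref{lem:block}.
\end{proof}

\section{Small characteristic}\label{sec:char}

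We first show that Assumption (S) cannot be weakened. Put $D'=\{d\in D_A\mid d(B)\subseteq B\}$, so that (S) means $D'=D_A$.

\begin{Prop}\label{prop:sharp}
Suppose that $\VAP=\VE$ and that neither $e_1$ nor $e_n$ is isolated. Then, in any characteristic,
\[
\dim\HH^1(B)=\dim\HH^1(A)+\kappa-\dim(D_A/D').
\]
In particular, the conclusion of Theorem \ref{thm:main} holds if and only if {\rm(S)} does.
\end{Prop}

\begin{proof}
We claim that $d^\circ\in D'$ for every $d\in D_B$; compare \cite[Remark 2.8]{ER}. Let $\alpha$ be a loop at $e_1$, and let $\beta$ be an arrow starting or ending at $e_n$. Applying $d$ to $\beta\alpha=0$ or to $\alpha\beta=0$ gives
\[
\varepsilon_1(d(\beta))\,\alpha+\varepsilon_n(d(\alpha))\,\beta\in J^2 .
\]
Since $\alpha\neq\beta$ and $d(\alpha)\in B$, we get $\varepsilon_1(d(\alpha))=\varepsilon_n(d(\alpha))=0$, so $d^\circ(\alpha)\in J$. The same holds for loops at $e_n$, and the claim follows from \eqref{eq:loops}.

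As $\ad(C)\subseteq D'$, the proof of \eqref{eq:B} now applies with $D'$ in place of $D_A$. It gives $\HH^1(B)\simeq D'/\ad(C\cap B)$. The formula follows from \eqref{eq:A} and Lemma \ref{lem:block}.
\end{proof}

Next we compare (S) with the condition used in \cite{LRW}. Order the vertices and the arrows. Order paths first by length, and then lexicographically from the left. A \emph{tip} is the largest path occurring in some nonzero element of $I$. For a loop $\alpha$, let $m_\alpha\geq2$ be the least $m$ such that $\alpha^m$ is a tip. Equivalently, $\alpha^{m_\alpha}$ is the tip of an element of the reduced Gr\"obner basis of $I$. Then \cite[Assumption 1]{LRW} reads:
\begin{equation}
\chr(k)\nmid m_\alpha\quad\text{for every loop $\alpha$ at $e_1$ or $e_n$.}\tag{G}
\end{equation}
For related criteria, see \cite[Proposition 4.2]{STR}, \cite[Proposition 2.7]{ER} and \cite[Section 3]{LX}.

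\begin{Prop}\label{prop:hom}
If $I$ is homogeneous with respect to path length, for instance if $A$ is monomial, then {\rm(G)} implies {\rm(S)}.
\end{Prop}

\begin{proof}
Let $d\in D_A$. Its component $\partial$ of degree $-1$ is a derivation of the graded algebra $A$. For an arrow $\beta$ we have $\partial(\beta)=\lambda_\beta s(\beta)$, with $\lambda_\beta=0$ unless $\beta$ is a loop. Let $e\in\{e_1,e_n\}$. By \eqref{eq:loops}, we must show that $\lambda_\alpha=0$ for all loops $\alpha$ at $e$.

Otherwise, let $\alpha$ be the smallest loop at $e$ with $\lambda_\alpha\neq0$, and put $m=m_\alpha$. In $A$, the power $\alpha^m$ is a linear combination of smaller cycles $w$ at $e$ of length $m$. Each has the form $w=\alpha^i\beta u$, where $\beta$ is an arrow smaller than $\alpha$ with $t(\beta)=e$. So $\lambda_\beta=0$. Hence $\partial(w)$ is a combination of paths of length $m-1$ with left factor $\alpha^{i-1}\beta$ or $\alpha^i\beta$, and these are all smaller than $\alpha^{m-1}$. But $\partial(\alpha^m)=m\lambda_\alpha\alpha^{m-1}$, and $m\lambda_\alpha\neq0$. Thus $\alpha^{m-1}$ is a tip, contrary to the choice of $m$.
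\end{proof}

\section{Examples}\label{sec:ex}

The first example, taken from \cite[Section 3]{LRW}, shows that Proposition \ref{prop:split} needs a hypothesis on the characteristic.

\begin{Ex}
Let $A$ be the path algebra of the quiver with $r\geq2$ arrows from $e_1$ to $e_2$, and glue the two vertices. Corollary \ref{cor:ss} applies. Here $D_A=\mathfrak{gl}_r(k)$, the space $\ad(C)$ consists of the scalar matrices, and $\ad(C\cap B)=0$. So Theorem \ref{thm:main} gives the sequence $0\to k\to\mathfrak{gl}_r(k)\to\mathfrak{pgl}_r(k)\to0$. It does not split when $\chr(k)$ divides $r$, since the identity matrix is then a sum of commutators.
\end{Ex}

The second example shows that (G) cannot replace (S) when the relations are not homogeneous.

\begin{Ex}\label{ex:counter}
Let $\chr(k)=2$, and let $Q$ have five vertices and the arrows
\[
\alpha\colon e_1\to e_1,\quad \beta\colon e_1\to e_2,\quad \gamma\colon e_2\to e_1,\quad
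\eta\colon e_2\to e_3,\quad \zeta\colon e_3\to e_1,\quad \xi\colon e_4\to e_5 .
\]
Let $I$ be generated by
\[
r_1=\alpha^3-\gamma\beta,\qquad r_2=\alpha^2-\zeta\eta\beta,
\]
and all cycles of positive length at $e_2$. Then $\alpha^4=(\zeta\eta\beta)^2=0$ in $A$. A path outside $I$ visits $e_2$ at most once and does not contain $\alpha^4$, so $I$ is admissible. We glue $e_1$ and $e_5$, which lie in different blocks and are not isolated.

\emph{Condition {\rm(G)} holds for every ordering of the arrows.} Give $\alpha$ weight $3$, give $\gamma$ weight $7$, and give the other arrows weight $2$. Then $I$ is homogeneous for these weights, and its part of weight $6$ is spanned by $r_2$ and $\beta\zeta\eta$. So any element of $I$ which involves $\alpha^2$ also involves the longer path $\zeta\eta\beta$. Hence $\alpha^2$ is not a tip, whereas $\alpha^3$ is the tip of $r_1$. Thus $m_\alpha=3$.

\emph{We have $\VAP=\VE=0$.} There is no path between $e_1$ and $e_5$, so $\VE=0$. The trivial path $e_5$ is almost parallel to $\alpha$, and there are no other almost parallel pairs. So $d\in\VAP$ sends $\alpha$ to some $\lambda f_1$ and kills the other arrows. Then $0=d(\alpha\xi)=\lambda\xi$, whence $d=0$.

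\emph{Assumption {\rm(S)} fails.} Let $d$ be the derivation of $kQ$ with $d(\alpha)=e_1$ and $d(\gamma)=\zeta\eta$ which kills the vertices and the other arrows. Then
\[
d(r_1)=3\alpha^2-\zeta\eta\beta=r_2,\qquad d(r_2)=2\alpha=0.
\]
Moreover, $d$ sends a cycle of positive length at $e_2$ to a combination of such cycles, since each term still contains $\beta$. So $d$ induces an element of $D_A$, and $d(\alpha)=e_1\notin B$.

As $\alpha$ is the only loop, \eqref{eq:loops} gives $\dim(D_A/D')=1$. By Proposition \ref{prop:sharp},
\[
\dim\HH^1(B)=\dim\HH^1(A)-1,
\]
although \cite[Theorem 3.21]{LRW} predicts an isomorphism. The step affected is case $(c_2)$ in the proof of \cite[Proposition 3.10]{LRW}: the term $m\alpha^{m-1}$ can cancel against the contribution of another arrow, here $\gamma$. A cancellation of this kind, for an algebra which does not satisfy (G), appears in \cite[Remark 3.12]{LX}. The statement in characteristic zero or large enough is not affected, by Theorem \ref{thmA}.
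\end{Ex}

\end{document}
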